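\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\p}{\mathbf{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Grid embeddings of 3-polytopes from one linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every 3-connected planar graph with $n$ vertices is the graph of a convex 3-polytope with integer coordinates of size $O(n\,6^n)=O(2^{2.59n})$. This contains the bound $O(2^{7.55n})=O(188^n)$ of Rib\'o Mor, Rote and Schulz. Their proof solves a non-linear system for the boundary face, in four cases. We use a single linear system instead: of the three faces at a vertex of degree three, two are made vertical, and the third receives a large negative stress. Cramer's rule then shows that one determinant is a common denominator for all three coordinates.
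\end{abstract}

\section{Introduction}

\paragraph{Problem Setting.}
By Steinitz' theorem~\cite{steinitz}, every 3-connected planar graph $G$ is the graph of a convex 3-polytope, and the vertices of this polytope can be chosen in $\Z^3$. We ask how large the coordinates must be in terms of the number $n$ of vertices.

\paragraph{Related Work.}
The standard method draws $G$ in the plane with Tutte's barycentric embedding~\cite{tutte} and lifts the drawing with Maxwell's correspondence~\cite{maxwell,whiteley}. It works directly when $G$ has a triangular face. Onn and Sturmfels~\cite{os} and Richter-Gebert~\cite{rg} treated the other graphs by polarity, which led to the bounds $n^{O(n^3)}$ and $2^{O(n^2)}$.

The closest work to ours is that of Rib\'o Mor, Rote and Schulz~\cite{rrs}, who obtained the first singly exponential bound for all 3-polytopes, $O(188^n)$. They choose an outer face with at most five vertices, condense the rest of the graph into a Schur complement, and solve a non-linear system for the shape of that face. There is one solution for triangles, one for quadrilaterals, and two for pentagons, each with its own convexity check and scaling factors. The heights grow like the fifth power of a Laplacian determinant, which is estimated by refined counts of spanning trees. Buchin and Schulz~\cite{bs} sharpened these counts and reached $O(147.71^n)$ with the same construction. We know of no better general bound and of no simpler proof. Schulz~\cite{schulz} extended the construction to obtain good vertex resolution. Polynomial grids are known for stacked polytopes~\cite{ds} and their duals~\cite{is}.

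\paragraph{Lower Bounds.}
A convex lattice polygon with $k$ corners has area $\Omega(k^3)$~\cite{andrews}, so a large face forces coordinates of size $\Omega(n^{3/2})$. We do not settle whether a polynomial grid always suffices.

\paragraph{Results.}
We realize $G$ with coordinates below $2n\,6^n$ if it has a triangular face, and below $n^5 4^n$ otherwise (Theorem~\ref{thm:main}). This implies the general theorem of~\cite{rrs} for every $n$ and in each coordinate (Corollary~\ref{cor:general}). Their theorems on triangles and quadrilaterals are recovered in Corollary~\ref{cor:special}.

The proof rests on two observations, which we have not found in the literature on this problem. The first is that the boundary equilibrium need not be solved for. We delete a vertex of degree three and draw the remainders of two of its faces on the coordinate axes. These faces become vertical, so they are planar whatever the heights are. On the remainder of the third face we \emph{prescribe} the stress $-10n$. The second observation is that the heights are sums of $2\times2$ determinants of plane coordinates, and these have the same denominator as the coordinates themselves.

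The framework of drawing, lifting and scaling is that of~\cite{rg,rrs}. Besides Euler's formula, the proof of Theorem~\ref{thm:main} quotes only Tutte's theorem and the Matrix-Tree Theorem.

\paragraph{Remark:}
A planar graph has $O(5.2852^n)$ spanning trees~\cite{bs}. With this estimate our bound becomes $O(n\,5.2852^n)=O(2^{2.41n})$.

\section{Drawing and Lifting Planar Graphs}

We write $\p_u=(x_u,y_u)$ for the position of a vertex $u$ in the plane. A convex polygon is \emph{strictly convex} if all its angles are less than $\pi$. We use the following form of Tutte's results. Part~2 is the spring theorem for positive weights that need not be symmetric; see Gortler, Gotsman and Thurston~\cite{ggt}, and also~\cite{floater,odunlaing}.

\begin{thm}[Tutte~\cite{tutte}]\label{thm:tutte}
Consider a 3-connected plane graph.
\begin{enumerate}
\item Every face is bounded by an induced cycle, and deleting the vertices of this cycle leaves a connected graph.
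\item Draw the outer face as a strictly convex polygon. Suppose that every other vertex is a convex combination of its neighbors with all coefficients positive. Then the straight-line drawing is an embedding, and its bounded faces are strictly convex.
\end{enumerate}
\end{thm}

The hypothesis of part~2 holds in particular at a vertex that lies in the interior of the convex hull of its neighbors.

For a directed edge $uw$ define the affine function
\begin{equation}\label{eq:bracket}
[u,w](\p):=\det(\p_u-\p,\;\p_w-\p_u)=\det(\p,\p_u)+\det(\p_u,\p_w)+\det(\p_w,\p).
\end{equation}
This is twice the signed area of the triangle $\p\,\p_u\p_w$. It vanishes on the edge, it is positive to the left of the edge, and $[w,u]=-[u,w]$.

The next lemma is Maxwell's lifting~\cite{maxwell,whiteley} for unit stresses. Proving convexity by walking along a segment is standard (see for example~\cite{ds}), and estimating heights by sums of triangle areas is taken from~\cite{rrs}.

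\begin{lem}\label{lem:lift}
Let the bounded faces of a straight-line plane graph be convex and tile a convex polygon $P$. Let every interior vertex be the barycenter of its neighbors. Then there are affine functions $h_f$, one for each bounded face $f$, such that
\begin{equation}\label{eq:jump}
h_{f}-h_{f'}=[u,w]
\end{equation}
whenever $uw$ is an interior edge with $f$ on its left and $f'$ on its right. One of them can be chosen to be zero. They fit together to a continuous function $h\colon P\to\R$. For every $f$ and every $\p\in P$,
\begin{equation}\label{eq:walk}
h(\p)-h_f(\p)=\sum_{uw\in W}[u,w](\p),
\end{equation}
where $W$ is a set of directed edges, smaller than the number of bounded faces, and all terms are positive. The set $W$ is empty exactly if $\p$ lies in the closed face $f$.
\end{lem}

\begin{proof}
At an interior vertex $u$ we have $\sum_w(\p_w-\p_u)=\mathbf 0$, summed over the neighbors of $u$, and hence $\sum_w[u,w]=0$. A cycle through bounded faces encloses a set $S$ of interior vertices and crosses exactly the edges that leave $S$. Add the identities for all $u\in S$. The edges inside $S$ cancel, so the differences prescribed by~\eqref{eq:jump} sum to zero along the cycle. Thus the $h_f$ exist. Since $[u,w]$ vanishes on the edge $uw$, they agree where faces meet.

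Now walk in a straight line from a generic interior point of $f$ to $\p$. Let $W$ consist of the edges crossed before reaching $\p$, directed so that $\p$ is on their left. The faces are convex, so none is visited twice. Adding~\eqref{eq:jump} along the walk gives~\eqref{eq:walk}.
\end{proof}

By~\eqref{eq:walk}, $h=\max_f h_f$ is convex, and $h=h_f$ holds exactly on $f$.

\section{The Construction}

\subsection{The Plane Embedding}

We start from a vertex of degree three on a small face. The counting argument is classical~\cite{lebesgue}.

\begin{lem}\label{lem:corner}
If $G$ has no triangular face, then some vertex of degree three lies on a face with at most five edges.
\end{lem}

\begin{proof}
Sum $1/\deg(u)+1/|f|-1/2$ over all pairs of a vertex $u$ and an incident face $f$. By Euler's formula the sum is $2$, so some term is positive. As $|f|\ge4$, this forces $\deg(u)=3$ and $|f|\le5$.
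\end{proof}

If $G$ has no triangular face, let $G':=G$. Otherwise obtain $G'$ by joining a new vertex to the three vertices of a triangular face; it will be cut off at the end. In either case $G'$ is 3-connected and has a vertex $v$ of degree three (the new vertex, if there is one) on a face $f_0$ with at most five edges.

Call the neighbors of $v$ on $f_0$ $a$ and $b$, and the third neighbor $c$. Let $f_x$ and $f_y$ be the faces at $v$ that contain $c,a$ and $c,b$, respectively. We draw the graph $H:=G'-v$. It is 2-connected, and it has at most $n$ vertices and fewer than $2n$ faces. Its outer face is taken to be the one that contained $v$. The boundary cycle $C$ consists of three paths:
\begin{itemize}
\item The path $f_x-v$ from $c$ to $a$, with $\alpha$ edges. We pin its vertices at $(0,0),(1,0),\dots,(\alpha,0)$.
\item The path $f_y-v$ from $c$ to $b$, with $\beta$ edges. We pin its vertices at $(0,0),(0,1),\dots,(0,\beta)$.
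\item The path $f_0-v$, with vertices $a=q_0,q_1,\dots,q_m=b$, where $m\le3$.
\end{itemize}
Vertices of $H$ that are not pinned are \emph{free}, and vertices not on $C$ are \emph{interior}. Put $M:=10n$. The edges $q_{i-1}q_i$ get the stress $\omega=-M$, and all other edges get $\omega=1$. We require
\begin{equation}\label{eq:system}
\sum_{w:\,uw\in E(H)}\omega_{uw}(\p_u-\p_w)=\mathbf 0\qquad\text{for every free vertex }u.
\end{equation}
For an interior vertex this is the barycenter condition. At $q_i$, for $0<i<m$, it reads
\begin{equation}\label{eq:q}
M\,(\p_{q_{i-1}}-2\p_{q_i}+\p_{q_{i+1}})=\sum_{w\in N_i}(\p_w-\p_{q_i}),
\end{equation}
where $N_i$ is the set of the other neighbors of $q_i$. We have $1\le|N_i|<n$, and no vertex of $N_i$ lies on $f_0$, because $f_0$ is induced.

In matrix form, \eqref{eq:system} is $A\mathbf x=\mathbf r$, $A\mathbf y=\mathbf r'$. Here $A$ is the weighted Laplacian of $H$ restricted to the rows and columns of the free vertices, and $A$, $\mathbf r$, $\mathbf r'$ are integral.

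We will use the maximum principle: if a function equals the mean over the neighbors at every interior vertex, then it attains its extreme values on $C$. Indeed, an extreme value at an interior vertex spreads to all its neighbors.

\begin{lem}\label{lem:solve}
The matrix $A$ is invertible. The solution of~\eqref{eq:system} satisfies
\[
\Bigl|x_{q_i}-\Bigl(1-\frac im\Bigr)\alpha\Bigr|\le\frac\alpha8,\qquad
\Bigl|y_{q_i}-\frac im\,\beta\Bigr|\le\frac\beta8 .
\]
\end{lem}

\begin{proof}
Let $\xi$ be any real function on the vertices of $H$ that satisfies the scalar version of~\eqref{eq:system} and has its pinned values in an interval $[0,s]$. Put
\[
\delta_i:=\xi(q_i)-\Bigl(1-\frac im\Bigr)\xi(a)-\frac im\,\xi(b),\qquad \delta:=\max_i|\delta_i|.
\]
By the maximum principle all values of $\xi$ lie in $[-\delta,s+\delta]$. Suppose $\delta>0$, and choose $i$ with $|\delta_i|=\delta$. Since $\delta_0=\delta_m=0$ and $m\le3$, we have $0<i<m$, and one of $\delta_{i-1},\delta_{i+1}$ is zero. Hence $|\delta_{i-1}-2\delta_i+\delta_{i+1}|\ge\delta$, and~\eqref{eq:q} gives $10n\delta\le n(s+2\delta)$. So in any case $\delta\le s/8$.

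For $s=0$ we get $\xi=0$, so $A$ is invertible. For the two coordinates take $s=\alpha$ and $s=\beta$.
\end{proof}

Since $\frac13>\frac28$, along $q_0,\dots,q_m$ the $x$-coordinate decreases strictly from $\alpha$ to $0$, and the $y$-coordinate increases strictly from $0$ to $\beta$. Let $P\subseteq[0,\alpha]\times[0,\beta]$ be the convex hull of the vertices of $C$. By the maximum principle it contains all vertices of $H$.

Two sides of $P$ lie on the axes. We say that they \emph{belong to} $f_x$ and $f_y$. The other sides form a chain from $a$ to $b$ through a subsequence of the $q_i$, and we say that they belong to $f_0$. This chain meets the axes only in $a$ and $b$. So a vertex of $C$ that is drawn on a side of $P$ is a vertex of the face to which that side belongs. The next lemma extends this to all of $H$.

\begin{lem}\label{lem:side}
If a side of $P$ belongs to the face $g$, then only vertices of $g$ are drawn on it.
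\end{lem}

\begin{proof}
A vertex of $G'-g$ on this side must be interior. As it is the barycenter of its neighbors, these lie on the side too. Now $G'-g$ is a connected subgraph of $H$, by Theorem~\ref{thm:tutte}. So if one of its vertices is on the side, then all of them are, and all are interior. But $G'-g$ contains one of $a,b,c$.
\end{proof}

\begin{lem}\label{lem:plane}
The corners of $P$ are $c,q_0,\dots,q_m$. The drawing of $H$ is an embedding whose bounded faces are strictly convex and tile $P$.
\end{lem}

\begin{proof}
Suppose that a side of $P$ joins $q_j$ to $q_k$ with $k\ge j+2$. Let $\ell(u)\ge0$ be the distance of $\p_u$ from the line through this side; it is an affine function of $\p_u\in P$. Among the indices $j<i<k$ choose one with the largest $\ell(q_i)$. Since $m\le3$, one of $q_{i-1},q_{i+1}$ is an end of the side, and so $\ell(q_{i-1})+\ell(q_{i+1})\le\ell(q_i)$. By Lemma~\ref{lem:side}, $\ell$ is positive on $N_i$. Now~\eqref{eq:q} yields the contradiction
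\[
-M\ell(q_i)\;\ge\;\sum_{w\in N_i}\bigl(\ell(w)-\ell(q_i)\bigr)\;>\;-|N_i|\,\ell(q_i)\;\ge\;-M\ell(q_i).
\]
Hence every $q_i$ is a corner, and $C$ is drawn as the boundary of $P$.

For the second claim, put $v$ back temporarily at $(-\varepsilon,-\varepsilon)$ and join it to all pinned vertices. This adds edges to $G'$ inside $f_x$ and $f_y$, so the graph is planar and 3-connected. Take $f_0$ as its outer face. For small $\varepsilon>0$ it is drawn as a strictly convex polygon, namely $P$ with one corner slightly moved.

We check the vertices not on $f_0$. The interior vertices of $H$ are still barycenters. The vertex $c$ lies in the interior of the triangle formed by its neighbors $(1,0)$, $(0,1)$ and $v$. A vertex $(i,0)$ with $0<i<\alpha$ has the neighbors $(i\pm1,0)$ on the axis and the neighbor $v$ below it. It also has a neighbor not on $f_x$, since $f_x$ is induced, and this neighbor is above the axis by Lemma~\ref{lem:side}. So $(i,0)$ lies in the interior of the convex hull of its neighbors. The same holds on the $y$-axis. Apply Theorem~\ref{thm:tutte} and delete $v$ again.
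\end{proof}

\paragraph{Example.}
For the cube, $\alpha=\beta=m=2$ and $M=80$. The free vertices are the vertex $w$ opposite to $v$, and $q_1$. We find
\[
A=\begin{pmatrix}3&-1\\-1&-159\end{pmatrix},\qquad
\p_w=\frac{319}{478}\,(1,1),\qquad \p_{q_1}=\frac{479}{478}\,(1,1).
\]
The negative stress has moved $q_1$ just beyond the segment from $(2,0)$ to $(0,2)$.

\subsection{Lifting and Scaling}

Let $f_i$ be the bounded face of $H$ at the edge $q_{i-1}q_i$, for $1\le i\le m$. It lies to the left of this edge. Apply Lemma~\ref{lem:lift} with $h_{f_1}=0$. A triangle in an $\alpha\times\beta$ rectangle has area at most $\alpha\beta/2$, so~\eqref{eq:walk} gives
\begin{equation}\label{eq:height}
0\le h<2n\alpha\beta\quad\text{on }P.
\end{equation}
We close the surface from above by the affine function $\lambda:=M\,[q_0,q_1]$ and put
\[
Q:=\{(\p,z):\ \p\in P,\ h(\p)\le z\le\lambda(\p)\}.
\]

\begin{lem}\label{lem:polytope}
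The set $Q$ is a 3-polytope that realizes $G'$. A vertex $u$ of $H$ is at $(\p_u,h(\p_u))$, and $v$ is at $(0,0,M\alpha y_{q_1})$.
\end{lem}

\begin{proof}
For $0<i<m$, turn counterclockwise around $q_i$ from $f_{i+1}$ to $f_i$. By~\eqref{eq:jump}, \eqref{eq:bracket} and~\eqref{eq:q},
\[
h_{f_i}-h_{f_{i+1}}=\sum_{w\in N_i}[q_i,w]=M\,[q_i,q_{i+1}]-M\,[q_{i-1},q_i].
\]
So $h_{f_i}+M[q_{i-1},q_i]$ does not depend on $i$, and it equals $\lambda$. Therefore $\lambda=h$ on the path $q_0\dots q_m$. By Lemma~\ref{lem:solve}, $y_{q_1}\ge\beta/3-\beta/8>\beta/5$. With~\eqref{eq:height} this gives
\[
\lambda(\mathbf 0)=M\alpha y_{q_1}>2n\alpha\beta>h(\mathbf 0).
\]
The function $\lambda-h$ is concave, and every point of $P$ lies on a segment from the origin to the path. Hence $\lambda>h$ on all of $P$ except the path.

Thus $Q$ is a 3-polytope, and we can list its facets. The lower facets are the lifted bounded faces of $H$. They are strictly convex, so every vertex of $H$ lifts to a vertex of $Q$. The upper facet lies over $P$ and has the vertices $v,q_0,\dots,q_m$; this is $f_0$. Over the side of $P$ on the $x$-axis there is a vertical facet, bounded by the lifted path from $c$ to $a$ and the edges $av$ and $vc$; this is $f_x$. In the same way $f_y$ lies over the $y$-axis. There is no facet over the other sides, because $\lambda=h$ there.
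\end{proof}

Let $D:=|\det A|$. The following lemma is Cramer's rule for two columns at a time, a classical determinant identity.

\begin{lem}\label{lem:integral}
The vertices of the scaled polytope $D\cdot Q$ have integer coordinates.
\end{lem}

\begin{proof}
By Cramer's rule all $Dx_u$ and $Dy_u$ are integers. This also settles the height of $v$. By~\eqref{eq:walk} for $f=f_1$ and by~\eqref{eq:bracket}, every other height is a sum of terms $\det(\p_u,\p_w)$. It remains to show that $D\det(\p_u,\p_w)$ is an integer.

This is clear if $u=w$, or if one of the two vertices is pinned. Otherwise let $B$ be the identity matrix with the columns $u$ and $w$ replaced by $\mathbf x$ and $\mathbf y$. Then $\det B=x_uy_w-x_wy_u$. The product $AB$ is $A$ with these two columns replaced by $\mathbf r$ and $\mathbf r'$. It is an integer matrix, so $\det A\cdot\det B$ is an integer.
\end{proof}

\paragraph{Example.}
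For the cube we have $D=478$, and the vertices of $D\cdot Q$ are
\begin{gather*}
(0,0,76640),\quad(0,0,319),\quad(478,0,0),\quad(956,0,0),\\
(0,478,160),\quad(0,956,320),\quad(319,319,0),\quad(479,479,0).
\end{gather*}

\subsection{Bounding the Grid Size}

Call a spanning forest of $H$ \emph{rooted} if each of its trees contains exactly one pinned vertex. The Matrix-Tree Theorem, in a form that holds for arbitrary real weights~\cite{chaiken}, states that
\[
\det A=\sum_{F\text{ rooted}}\ \prod_{e\in F}\omega_e .
\]
We bound the number of forests by a product of degrees, as in~\cite{ribo,rrs}.

\begin{lem}\label{lem:det}
If $G$ has a triangular face, then $D<6^n$, and $D$ is less than the number of spanning trees of $G$. Otherwise $D<n^24^n/7$.
\end{lem}

\begin{proof}
A rooted forest does not contain the whole path $q_0\dots q_m$, because both ends are pinned. It is determined by the first edge on the way from each free vertex to its root. Hence
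\[
D\le M^{m-1}\prod_{u\text{ free}}\deg_G(u).
\]
If $G$ has a triangular face, then $H=G$ and $m=1$. The average degree is less than $6$, so $D<6^n$ by the inequality of arithmetic and geometric means. Moreover, $D$ is the number of rooted forests. Adding the edges $ca$ and $cb$ turns them into distinct spanning trees, none of which contains $ab$.

Otherwise $G$ has at most $2n-4$ edges, so the product of all degrees is less than $4^n$. Since $\alpha,\beta\ge2$, at least six vertices of $G$ are not free, and each has degree at least $3$. Thus $D<100n^24^n/3^6<n^24^n/7$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a 3-connected planar graph with $n$ vertices. Then $G$ is the graph of a convex 3-polytope with integer vertex coordinates that satisfy
\begin{align*}
0\le x,y&<6^n, & 0\le z&<2n\,6^n &&\text{if $G$ has a triangular face,}\\
0\le x,y&<n^34^n, & 0\le z&<n^54^n &&\text{otherwise.}
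\end{align*}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:polytope} and~\ref{lem:integral}, $D\cdot Q$ is an integer realization of $G'$. It lies in the box $[0,\alpha D]\times[0,\beta D]\times[0,10n\alpha\beta D]$. If $G$ has no triangular face, then $G'=G$, $\alpha+\beta<n$ and $\alpha\beta<n^2/4$, and Lemma~\ref{lem:det} gives the bounds.

If $G$ has a triangular face, then $\alpha=\beta=1$ and the three facets at $v$ are triangles. The plane through $a,b,c$ cuts off a tetrahedron with apex $v$, and what remains realizes $G$. Its heights are less than $2nD$ by~\eqref{eq:height}, and $D<6^n$.
\end{proof}

Since $n^2\le2^{n+1}$, we have $n^34^n\le2n\,8^n$. So the general theorem of Rib\'o Mor, Rote and Schulz follows at once.

\begin{cor}\label{cor:general}
Every 3-polytope with $n$ vertices has an integer realization of size $O(n\,6^n)$ in which
\[
0\le x<16n^2\cdot23.083^n,\qquad 0\le y<2n\cdot8.107^n,\qquad 0\le z<16n^4\cdot187.128^n .
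\]
\end{cor}

Theorem~\ref{thm:main} also improves the overall bounds $O(2^{4.82n})$ and $O(2^{5.46n})$ that~\cite{rrs} gives in the presence of a triangle or a quadrilateral. For these two classes~\cite{rrs} states boxes with some shorter sides. For completeness we derive them too.

\begin{cor}\label{cor:special}
Consider a 3-polytope with $n$ vertices.
\begin{enumerate}
\item If it has a triangular face, it has an integer realization with $0\le x,y<(16/3)^n$ and $0\le z<2n\,(16/3)^{2n}$.
\item With or without a quadrilateral face, it has an integer realization with $0\le x<2\cdot3.530^n$, $0\le y<2n\cdot12.461^n$ and $0\le z<8n^2\cdot43.987^n$.
\end{enumerate}
\end{cor}

\begin{proof}
1. A planar graph has at most $(16/3)^n$ spanning trees (Rib\'o Mor and Rote; see~\cite{ribo,bs}). So $D<(16/3)^n$ by Lemma~\ref{lem:det}.

2. Only the first coordinate has to be shortened. We use the pigeonhole argument of Thue's lemma. Let $\Gamma\subseteq(\Z/D\Z)^2$ be generated by the points $D\p_u$. Its annihilator $\Gamma^\perp$ under the dot product has index $|\Gamma|$. By the proof of Lemma~\ref{lem:integral}, $\det(D\p_u,D\p_w)\equiv0\pmod D$, so rotation by $90^\circ$ maps $\Gamma$ into $\Gamma^\perp$. Hence $|\Gamma|\le D^2/|\Gamma|$, and the index is at most $D$.

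Among the more than $D$ integer points of $[0,\sqrt D]^2$, two lie in the same coset of $\Gamma^\perp$. Their difference $(s,t)\ne(0,0)$ has $|s|,|t|\le\sqrt D$, and $sx_u+ty_u$ is an integer for every $u$. Map $Q$ by $(x,y,z)\mapsto(sx+ty,Dy,Dz)$, with $Dx$ in place of $Dy$ if $s=0$. After a translation the first coordinate lies between $0$ and $(\alpha+\beta)\sqrt D$. This is less than $\max\{2\cdot6^{n/2},\,n^22^n\}<2\cdot3.53^n$.
\end{proof}

\section{An Example: the Dodecahedron}

For the dodecahedron, $\alpha=\beta=m=3$ and $M=200$. There are twelve free vertices, and the drawing is symmetric about the line $x=y$. Let $w_1,w_2,w_3$ be the interior neighbors of $(1,0)$, $(2,0)$ and $q_1$. Let $t_1$ be the common neighbor of $w_1$ and $w_2$, let $t_2$ be the common neighbor of $w_3$ and its mirror image, and let $o$ be the vertex opposite to $v$. The system~\eqref{eq:system} splits into one for $x+y$ and one for $x-y$, with the following solution.
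\[
\begin{array}{c|rrrrrrr}
 & w_1&w_2&w_3&t_1&t_2&o&q_1\\ \hline
11377\,(x+y)&16171&23960&28161&20965&26362&22764&34161\\
45553\,(x-y)&16783&47954&31177&21579&0&0&45577
\end{array}
\]
The vertex $q_1$ has $x+y=3+30/11377$, so it lies slightly beyond the segment $ab$. The scaling factor is $D=2\cdot11377\cdot45553=1\,036\,512\,962$. The largest coordinate of $D\cdot Q$ is the height of $v$,
\[
600\,D\,y_{q_1}=622\,563\,902\,400<2^{40}.
\]
The construction of~\cite{rrs} gives about $2^{83}$ before common factors are cancelled. Much smaller realizations of this particular polytope are also listed there.

\end{document}
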